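\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\eqdef}{\stackrel{\mathrm{def}}{=}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Midpoints and quantitative differentiation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be a Banach space with an equivalent uniformly convex norm. Hyt\"onen and Naor proved that any $1$-Lipschitz function from the unit ball of an $n$-dimensional normed space to $Y$ is uniformly within $\e\rho$ of an affine mapping on some ball of radius $\rho\ge\exp(-1/\e^{cn})$, where $c$ depends only on $Y$. Their proof rests on vector-valued Littlewood--Paley--Stein theory for the heat semigroup. We give a short proof that uses no smoothing, derivatives or Euclidean structure. A telescoping sum shows that the function almost preserves any given midpoint in a randomly chosen ball. It follows that the function is close on average to its affine interpolant at any given point of that ball, and summing over a net finishes the argument. The only nonelementary input is Pisier's renorming theorem, which the original proof also uses.
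\end{abstract}

\maketitle

\section{Introduction}

All normed spaces below are real and nonzero, and $B_X$ is the closed unit ball of $(X,\|\cdot\|_X)$. A Banach space $(Y,\|\cdot\|_Y)$ is uniformly convex if, for each $\e\in(0,2]$, the midpoints of the segments in $B_Y$ of length at least $\e$ have norms bounded away from $1$.

For $\e>0$, let $r^{X\to Y}(\e)$ be the supremum of those $r\in[0,1]$ for which the following holds. Whenever $f:B_X\to Y$ is $1$-Lipschitz, one can find a ball $x+\rho B_X\subseteq B_X$ with $\rho\ge r$ and an affine mapping $\Lambda:X\to Y$ such that
\[
\forall\,z\in x+\rho B_X,\qquad \|f(z)-\Lambda(z)\|_Y\le\e\rho.
\]
This notion goes back to Bates, Johnson, Lindenstrauss, Preiss and Schechtman~\cite{BJLPS}. For finite dimensional $X$, they showed that $r^{X\to Y}(\e)>0$ for all $\e$ exactly when $Y$ has an equivalent uniformly convex norm. Their argument gives no estimate. The following bound is the main result of Hyt\"onen and Naor~\cite[Theorem~2]{HN}.

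\begin{theorem}[Hyt\"onen--Naor]\label{thm:main}
If a Banach space $Y$ has an equivalent uniformly convex norm, then there is $c=c(Y)\in(0,\infty)$ such that
\[
r^{X\to Y}(\e)\ge\exp\left(-1/\e^{cn}\right)
\]
for all $n\in\N$, all $n$-dimensional normed spaces $X$ and all $\e\in(0,1/2]$.
\end{theorem}

Our purpose is to give an elementary proof of Theorem~\ref{thm:main}. It consists of two short lemmas and an averaging argument, and is complete by the end of Section~\ref{sec:lemmas}. The mapping $\Lambda$ simply interpolates $f$ at $n+1$ points. Section~\ref{sec:refined}, which is not needed for Theorem~\ref{thm:main}, shows that the same proof also gives the finer dependence on the parameters that was obtained in~\cite{HN}.

\subsection{The geometry of $Y$}
We use the following classical result of Pisier~\cite{Pis}. See~\cite[Proposition~7]{BCL} for its equivalence to the formulation in terms of the modulus of convexity.

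\begin{theorem}[Pisier's renorming theorem]\label{thm:pisier}
Every uniformly convex Banach space $Y$ has an equivalent norm $\|\cdot\|$ such that, for some $q\in[2,\infty)$ and $K\in[1,\infty)$,
\begin{equation}\label{eq:uc}
\forall\,y,z\in Y,\qquad \|y+z\|^q+K^{-q}\|y-z\|^q\le 2^{q-1}\big(\|y\|^q+\|z\|^q\big).
\end{equation}
\end{theorem}

For such norms we prove an explicit estimate.

\begin{theorem}\label{thm:explicit}
Suppose that the norm of $Y$ satisfies~\eqref{eq:uc}, that $\dim(X)=n$ and that $\e\in(0,1]$. Then
\begin{equation}\label{eq:R}
r^{X\to Y}(\e)\ge e^{-R},\qquad\text{where}\qquad R\eqdef\Big(\frac{18}{\e}\Big)^n\Big(\frac{24Kn^2}{\e}\Big)^q.
\end{equation}
\end{theorem}

To deduce Theorem~\ref{thm:main}, normalize the norm of Theorem~\ref{thm:pisier} so that $\|\cdot\|_Y\le\|\cdot\|\le D\|\cdot\|_Y$ for some $D\ge1$. Apply Theorem~\ref{thm:explicit} in $(Y,\|\cdot\|)$ to $f/D$, with $\e/D$ in place of $\e$. Since $n^2\le4^n$ and $\e\le1/2$, the resulting value of $R$ is at most $(96KD/\e)^{(q+1)n}\le1/\e^{cn}$, where $c=(q+1)\log_2(192KD)$.

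\subsection{The geometry of $X$}
We need two standard facts about an $n$-dimensional normed space $X$. First, choose $e_1,\ldots,e_n\in B_X$ so as to maximize $|\det(e_1,\ldots,e_n)|$, and use this (Auerbach) basis to identify $X$ with $\R^n$. Cramer's rule and the triangle inequality give $\|\cdot\|_\infty\le\|\cdot\|_X\le\|\cdot\|_1$, so
\begin{equation}\label{eq:cube}
B_X\subseteq Q\eqdef[-1,1]^n\subseteq nB_X.
\end{equation}
Second, for $\eta>0$ a maximal $\eta$-separated subset of $B_X$ is an $\eta$-net of $B_X$, and by comparing volumes it has at most $(1+2/\eta)^n$ points. We write $|B_X|$ for the Lebesgue measure of $B_X$.

\subsection{Midpoint estimates}
For a vector-valued function $g$ on a convex set, define its midpoint defect at a pair of points $a,b$ by
\[
\Delta g(a,b)\eqdef g(a)+g(b)-2g\Big(\frac{a+b}{2}\Big).
\]
The first lemma says that, in any fixed direction, the defects of a Lipschitz function are summable over the dyadic scales. This is the only place where uniform convexity is used.

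\begin{lemma}\label{lem:scales}
Suppose that the norm of $Y$ satisfies~\eqref{eq:uc} and that $f:B_X\to Y$ is $1$-Lipschitz. Fix $v\in X$ and write $A_k=\{x\in B_X:\ x+2^{-k}v\in B_X\}$. Then
\[
\sum_{k=0}^\infty2^{kq}\int_{A_k}\big\|\Delta f(x,x+2^{-k}v)\big\|_Y^q\ud x\le K^q\|v\|_X^q|B_X|.
\]
\end{lemma}

The second lemma says that a function on the cube with small defects is almost linear. Its target is arbitrary, and we will take it to be a space of random vectors.

\begin{lemma}\label{lem:cube}
Let $Z$ be a normed space and let $F:Q\to Z$ be bounded, with $F(0)=0$. If $\|\Delta F(a,b)\|_Z\le\delta$ for all $a,b\in Q$, then
\[
\forall\,y\in Q,\qquad\Big\|F(y)-\sum_{i=1}^ny_iF(e_i)\Big\|_Z\le(2n+1)\delta.
\]
\end{lemma}

\subsection{Comparison to previous work}
Li and Naor~\cite{LN} obtained the first lower bound on $r^{X\to Y}(\e)$, of the form $\exp(-(n/\e)^{cn})$. Hyt\"onen, Li and Naor~\cite{HLN} proved Theorem~\ref{thm:main} for UMD targets, using Littlewood--Paley theory and complex interpolation.

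The proof of the general case in~\cite{HN} first derives Littlewood--Paley--Stein inequalities for the heat semigroup from Pisier's martingale inequality and Rota's dilation theorem. These yield a Dorronsoro-type estimate for the Taylor polynomials of heat evolutes. That estimate is then localized, with the help of Gaussian moment bounds, and upgraded from $L_q$ to $L_\infty$. The analytic inequalities of~\cite{HN} are of independent interest and were extended in~\cite{HM,Xu}. We neither use nor reprove them. We know of no earlier proof of Theorem~\ref{thm:main} that avoids them.

The closest predecessor of our argument is~\cite{LN}. Lemma~\ref{lem:scales} is an integrated form of the energy argument in~\cite[Section~2]{LN}, which descends from Enflo's approximate midpoint method (see~\cite[Chapter~10]{BL}). Statements like Lemma~\ref{lem:cube} are also known, as stability theorems for Jensen's equation or as Whitney inequalities. See Kominek~\cite{Kom} for the vector-valued setting, and Brudnyi and Kalton~\cite{BK} for much sharper bounds for real-valued functions. In a related direction, Orponen~\cite{Orp} gave a geometric reduction of the scalar Dorronsoro theorem to the one-dimensional case.

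Our contribution is the way in which these ingredients are combined. Li and Naor first select a cube on which $f$ is nearly affine along all the axis-parallel lines of a grid, and then construct $\Lambda$. The construction loses powers of $n$, so the grid must have $(n/\e)^{\Theta(n)}$ points, and this number enters the exponent of their bound. We use midpoints in all directions, and we apply Lemma~\ref{lem:cube} \emph{before} selecting the ball. The powers of $n$ then affect only an expected error. The net that is used to select the ball can have mesh $\e/4$, and hence at most $(9/\e)^n$ points.

\section{Deduction of Theorem~\ref{thm:explicit} from Lemma~\ref{lem:scales} and Lemma~\ref{lem:cube}}\label{sec:deduction}

Let $f:B_X\to Y$ be $1$-Lipschitz, and set $N=\lceil R\rceil$ and $\rho_k=2^{-k}/n$. Choose $\omega=(x,k)$ uniformly at random from $\Omega=\frac12B_X\times\{1,\ldots,N\}$. By~\eqref{eq:cube} we have $x+\rho_kB_X\subseteq x+\rho_kQ\subseteq B_X$. We may therefore define a $1$-Lipschitz function $F_\omega:Q\to Y$ and a linear operator $T_\omega:X\to Y$ by
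\[
F_\omega(y)\eqdef\frac{f(x+\rho_ky)-f(x)}{\rho_k}\qquad\text{and}\qquad T_\omega y\eqdef\sum_{i=1}^ny_iF_\omega(e_i).
\]

\medskip\noindent\textbf{The error at one point.}
Fix $a,b\in Q$ and put $v=(b-a)/n$. The point $z=x+\rho_ka$ satisfies $z+2^{-k}v=x+\rho_kb$. Thus $z$ lies in the set $A_k$ of Lemma~\ref{lem:scales}, and $\Delta F_\omega(a,b)=n2^k\Delta f(z,z+2^{-k}v)$. By that lemma,
\begin{equation}\label{eq:defect}
\E\|\Delta F_\omega(a,b)\|_Y^q\le\frac{2^nn^q}{N|B_X|}\sum_{k=1}^N2^{kq}\int_{A_k}\big\|\Delta f(z,z+2^{-k}v)\big\|_Y^q\ud z\le\frac{2^nK^q}{N}\|a-b\|_X^q.
\end{equation}
Let $F:Q\to L_q(\Omega;Y)$ send $y$ to the random vector $\omega\mapsto F_\omega(y)$. Then $F$ is bounded and $F(0)=0$. Since $\|a-b\|_X\le2n$ in~\eqref{eq:defect}, Lemma~\ref{lem:cube} applies to $F$ with $\delta=2nK(2^n/N)^{1/q}$. Hence
\begin{equation}\label{eq:point}
\forall\,y\in Q,\qquad\E\|F_\omega(y)-T_\omega y\|_Y^q\le\frac{2^n(6Kn^2)^q}{N}.
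\end{equation}

\medskip\noindent\textbf{The error on a net.}
Let $\mathcal N\subseteq B_X$ be an $(\e/4)$-net with at most $(9/\e)^n$ points. Summing~\eqref{eq:point} over $\mathcal N$ and using $N\ge R$, we get
\[
\E\sum_{y\in\mathcal N}\|F_\omega(y)-T_\omega y\|_Y^q\le\Big(\frac{18}{\e}\Big)^n\frac{(6Kn^2)^q}{N}\le\Big(\frac{\e}{4}\Big)^q.
\]
So we can fix $\omega=(x,k)$ such that $\|F_\omega(y)-T_\omega y\|_Y\le\e/4$ for every $y\in\mathcal N$.

\medskip\noindent\textbf{The error on the ball.}
Let $s=\sup_{y\in B_X}\|F_\omega(y)-T_\omega y\|_Y$, which is finite. Since $\|F_\omega(y)\|_Y\le1$ on $B_X$, we have $\|T_\omega\|_{X\to Y}\le1+s$. Thus $F_\omega-T_\omega$ is $(2+s)$-Lipschitz. Comparing each point of $B_X$ with a nearest point of $\mathcal N$ gives
\[
s\le\frac{\e}{4}+(2+s)\frac{\e}{4}\le\frac{3\e}{4}+\frac{s}{4},
\]
so $s\le\e$. In other words, the affine mapping $\Lambda(z)=f(x)+T_\omega(z-x)$ is within $\e\rho_k$ of $f$ on $x+\rho_kB_X$. Finally, $\rho_k\ge2^{-R}/(2n)\ge e^{-R}$, because $R\ge18n$.\qed

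\section{Proofs of the midpoint estimates}\label{sec:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:scales}]
Write $v_k=2^{-k}v$, and $g_k(x)=f(x+v_k)-f(x)$ for $x\in A_k$. As $f$ is $1$-Lipschitz,
\[
0\le E_k\eqdef2^{kq}\int_{A_k}\|g_k(x)\|_Y^q\ud x\le\|v\|_X^q|B_X|.
\]
If $x\in A_k$, then both $x$ and $x+v_{k+1}$ belong to $A_{k+1}$, since $B_X$ is convex. The vectors $g_{k+1}(x+v_{k+1})$ and $g_{k+1}(x)$ have sum $g_k(x)$ and difference $\Delta f(x,x+v_k)$. So, by~\eqref{eq:uc},
\[
\|g_k(x)\|_Y^q+K^{-q}\|\Delta f(x,x+v_k)\|_Y^q\le2^{q-1}\big(\|g_{k+1}(x+v_{k+1})\|_Y^q+\|g_{k+1}(x)\|_Y^q\big).
\]
Multiplying by $2^{kq}$ and integrating over $A_k$ gives
\[
K^{-q}2^{kq}\int_{A_k}\|\Delta f(x,x+v_k)\|_Y^q\ud x\le E_{k+1}-E_k.
\]
Now sum over $k$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cube}]
Subtracting a linear mapping does not change $\Delta F$, so we may assume that $F(e_i)=0$ for all $i$. We must then bound $S=\sup_{y\in Q}\|F(y)\|_Z<\infty$.

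The two diagonals of a parallelogram have the same midpoint. Therefore, if $u,v,u+v\in Q$, then
\begin{equation}\label{eq:parallelogram}
F(u+v)-F(u)-F(v)=\Delta F(u+v,0)-\Delta F(u,v).
\end{equation}
In particular, $\|F(u+e_i)-F(u)\|_Z\le2\delta$ whenever $u,u+e_i\in Q$. Each vertex $w\in\{-1,1\}^n$ is reached from $0$ by $n$ steps of the form $\pm e_i$ inside $Q$, so $\|F(w)\|_Z\le2n\delta$.

Given $y\in Q$, choose a vertex $w$ with $w_iy_i\ge0$ for all $i$. Then $2y-w\in Q$ and
\begin{equation}\label{eq:reflect}
2F(y)=F(w)+F(2y-w)-\Delta F(w,2y-w).
\end{equation}
Hence $2S\le2n\delta+S+\delta$, that is, $S\le(2n+1)\delta$.
\end{proof}

This completes the proof of Theorem~\ref{thm:explicit}, and with it the proof of Theorem~\ref{thm:main}.

\section{A refined bound in terms of martingale cotype}\label{sec:refined}

For $q\in[2,\infty)$, the martingale cotype $q$ constant $\mathfrak m_q(Y)$ is the least $\mathfrak m\in[1,\infty]$ such that every $Y$-valued $L_q$ martingale $(M_j)_{j=0}^m$ satisfies $\sum_{j=1}^m\E\|M_j-M_{j-1}\|_Y^q\le\mathfrak m^q\,\E\|M_m\|_Y^q$.

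\begin{theorem}\label{thm:refined}
If $\mathfrak m_q(Y)<\infty$, $\dim(X)=n$ and $\e\in(0,1]$, then
\[
r^{X\to Y}(\e)\ge\exp\bigg(-\Big(\frac{18}{\e}\Big)^n\Big(\frac{8\,\mathfrak m_q(Y)\,n\log_2(8n)}{\e}\Big)^q\bigg).
\]
\end{theorem}

The refined bound of~\cite[Corollary~13]{HN} has the form $\exp\big(-(C/\e)^{n+q}(\theta n^{5/4}\mathfrak m_q(Y))^q\big)$. Here $C$ is a universal constant, and $\theta\ge1/\sqrt2$ depends on $q$, $X$ and an auxiliary Euclidean norm. Since $n\log_2(8n)=O(n^{5/4})$, Theorem~\ref{thm:refined} implies that bound as well.

\begin{proof}[Proof of Theorem~\ref{thm:refined}]
We make one change in each lemma.

First, Lemma~\ref{lem:scales} holds in the given norm of $Y$ with $K=\mathfrak m_q(Y)$. To see this we use the construction behind Pisier's renorming theorem~\cite{Pis}. Set
\[
\Phi(y)\eqdef\inf\Big\{\E\|M_m\|_Y^q-K^{-q}\sum_{j=1}^m\E\|M_j-M_{j-1}\|_Y^q\Big\},
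\]
where the infimum is over all $m\ge0$ and all martingales $(M_j)_{j=0}^m$ on finite probability spaces with $M_0\equiv y$. Then $0\le\Phi(y)\le\|y\|_Y^q$ and $\Phi(2y)=2^q\Phi(y)$. Writing $M_j=y+M_j'$ shows that $\Phi$ is an infimum of continuous functions, so it is Borel. Consider the martingale that starts at $(y+z)/2$, jumps to $y$ or to $z$ with equal probabilities, and then follows a nearly optimal martingale for $\Phi(y)$ or $\Phi(z)$, respectively. It shows that
\[
\Phi(y+z)+K^{-q}\|y-z\|_Y^q\le2^{q-1}\big(\Phi(y)+\Phi(z)\big).
\]
The proof of Lemma~\ref{lem:scales} now applies with this in place of~\eqref{eq:uc}, and with $E_k=2^{kq}\int_{A_k}\Phi(g_k(x))\ud x$.

Second, suppose that in Lemma~\ref{lem:cube} we assume instead that $\|\Delta F(a,b)\|_Z\le\tau\|a-b\|_1$ for all $a,b\in Q$. We claim that the conclusion then holds with the bound $2\tau n\log_2(8n)$. We use a halving argument that is familiar from the theory of quasi-linear maps~\cite{Kal}. Assume as before that $F(e_i)=0$ for all $i$. Then, for every integer $j\ge0$ and every $w\in\{-1,0,1\}^n$,
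\[
\|w\|_1\le2^j\implies\|F(w)\|_Z\le2\tau(j+1)\|w\|_1.
\]
For $j=0$ this follows from $F(-e_i)=\Delta F(e_i,-e_i)$. For the inductive step, write $w=u+v$, where $u$ and $v$ have disjoint supports of size at most $2^{j-1}$. Since $\|u\pm v\|_1=\|w\|_1$, the right hand side of~\eqref{eq:parallelogram} has norm at most $2\tau\|w\|_1$, which completes the induction. Taking $j=\lceil\log_2n\rceil$ and using~\eqref{eq:reflect}, we get $S\le2\tau(j+1)n+2\tau n\le2\tau n\log_2(8n)$, as claimed.

By~\eqref{eq:defect} and $\|\cdot\|_X\le\|\cdot\|_1$, the function $F$ of Section~\ref{sec:deduction} satisfies the new assumption with $\tau=K(2^n/N)^{1/q}$. So~\eqref{eq:point} holds with $2n\log_2(8n)$ in place of $6n^2$. The rest of Section~\ref{sec:deduction} applies unchanged once $24n^2$ is replaced by $8n\log_2(8n)$ in~\eqref{eq:R}.
\end{proof}

\end{document}
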